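\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\A{{\mathcal A}}
\newcommand\Cb{C^\infty_{\mathrm b}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\om{\omega}
\DeclareMathOperator{\conv}{conv}

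\begin{document}
\title[Whitney's extension theorem for convex domains]{Whitney's extension theorem for convex domains characterises super-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johanis, Kryštof, and Zajíček proved that in a super-reflexive Banach space every $C^{1,+}$-smooth function (i.e., a function with uniformly continuous derivative) on an open bounded convex set extends to a $C^{1,+}$-smooth function on the whole space.
They asked whether this can hold in any other space, for all such sets or at least for balls.
We answer both questions.
The extension theorem for convex sets characterises super-reflexivity: every other space has an equivalent norm whose unit ball carries a function with all derivatives bounded that has no $C^{1,+}$-smooth extension, even locally.
On the other hand, the extension is always possible from the usual unit ball of $c_0$ or $C(K)$.
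We also show that for derivatives of order two and higher the corresponding theorem for convex sets fails in every infinite-dimensional Banach space.
The main tool is a pair of martingales with a common endpoint, built from the Hamming code.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This article answers a question from the paper~\cite{JKZ} by M.~Johanis, V.~Kryštof, and L.~Zajíček.
By a theorem of H.~Whitney~\cite{Wh}, a function on a bounded convex domain in $\R^n$ whose $k$th derivative is uniformly continuous can be extended to a function on $\R^n$ with the same property.
We determine, for each $k\ge1$, the Banach spaces in which this is true.
For $k=1$ they are exactly the super-reflexive spaces (Theorem~\ref{t:main}), and for $k\ge2$ they are exactly the finite-dimensional ones (Theorem~\ref{t:higher}).

The statements use the following terminology.

\begin{definition}
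Let $U$ be an open subset of a real Banach space $X$.
\begin{enumerate}[(i)]
\item
$C^{k,+}(U)$ consists of the $k$ times Fréchet differentiable real functions $f$ on $U$ for which $D^kf$ is uniformly continuous,
and $C^{1,\al}(U)$, $0<\al\le1$, of those with $\al$-Hölder derivative.
$\Cb(U)$ consists of the bounded $C^\infty$-smooth functions with all derivatives bounded.
\item
$U$ is an \emph{equivalent ball} if it is the open unit ball of an equivalent norm on $X$.
\item
A function $f$ on $U$ has a $C^{k,+}$-smooth extension \emph{near} $z\in\partial U$ if there are an open ball $W$ centred at $z$ and $F\in C^{k,+}(W)$ with $F=f$ on $U\cap W$.
The same phrase is used for the other classes.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{t:main}
For a Banach space $X$ the following statements are equivalent:
\begin{enumerate}[(i)]
\item $X$ is super-reflexive.
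\item For every open bounded convex $U\subset X$, each $f\in C^{1,+}(U)$ can be extended to a function in $C^{1,+}(X)$.
\item For every equivalent ball $U$, each $f\in\Cb(U)$ has a $C^{1,+}$-smooth extension near each point of $\partial U$.
\item For every equivalent ball $U$, each $f\in\Cb(U)$ is a uniform limit on $U$ of functions from $C^{1,+}(X)$.
\item Each bounded function on a bounded uniformly separated subset of $X$ can be extended to a function in $C^{1,+}(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:history}
(a)
That (i) implies the other statements is due to~\cite{JKZ}, which builds on the work of D.~Azagra and C.~Mudarra~\cite{AM}.
The converse implications are new.
It is shown in \cite[Remark~64]{JKZ} that super-reflexivity is necessary for extension from all \emph{quasiconvex} sets, while the cases of convex sets and of balls are left open in \cite[Remark~60]{JKZ}.
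The earlier counterexamples on convex sets known to us concern particular spaces.
They are P.~Hájek's example in $c_0$ and a stronger example in one other space, see \cite{DH} and \cite[Proposition~6.33, Theorem~6.34]{HJ}.

(b)
The necessity in~\cite{JKZ} is proved by producing a smooth bump function, which requires a domain that surrounds a hole.
A bump is ruled out in a non-super-reflexive space by a single martingale with small steps (cf.~\cite{P1}).
No single martingale can give an obstruction on a convex set $U$, because a martingale that ends in $U$ stays in $U$ all the time.
We construct two martingales that start in $U$, leave it, and end at the same random point.
One starts at the origin.
The other starts at a random member of a family of points that lie in pairwise disjoint slices of $U$.
This construction (Lemma~\ref{l:basic}) is the main new idea of the paper.

(c)
Several ingredients are borrowed.
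Summing functions supported in disjoint slices is, as far as we know, already the idea of Hájek's example.
We use the equal signs additive sequences of A.~Brunel and L.~Sucheston~\cite{BS1,BS2}.
Many disjoint copies of one block in such a sequence were used before by M.~I.~Ostrovskii and B.~Randrianantoanina~\cite{OR} to embed diamond graphs.
\end{remark}

For one given ball the answer to the question from~\cite{JKZ} is the opposite.

\begin{theorem}\label{t:ball}
Let $L$ be a locally compact Hausdorff space and let $U$ be the open unit ball of $X=C_0(L)$ in the supremum norm.
Then each $f\in C^{1,+}(U)$ can be extended to a bounded Lipschitz function $F\in C^{1,+}(X)$.
\end{theorem}

This covers $c_0$, $\ell_\infty$, and $C[0,1]$.
Such balls are exceptional: in a non-super-reflexive space the norms whose balls have this extension property form a nowhere dense set (Corollary~\ref{c:generic}).

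J.~C.~Wells~\cite{We} showed that Whitney's $C^3$ extension theorem for closed sets fails in $\ell_2$, and it is known to fail in every infinite-dimensional Banach space (see the introduction of~\cite{JZ}).
We show that the failure occurs already on a convex body, and for a function with all derivatives bounded.

\begin{theorem}\label{t:higher}
In every infinite-dimensional Banach space there are an equivalent ball $U$, a function $f\in\Cb(U)$, and a point $z\in\partial U$ such that $f$ has no $C^{2,+}$-smooth extension near~$z$.
In particular, $f$ has no $C^3$-smooth extension near~$z$.
\end{theorem}

The article is organised as follows.
Section~\ref{sec:prelim} contains three elementary tools and the results that we quote.
The main construction is carried out in Section~\ref{sec:basic}.
Theorems~\ref{t:main} and~\ref{t:ball} are proved in Section~\ref{sec:C1+}.
In Section~\ref{sec:Holder} we apply the construction to Hölder derivatives and to unbounded convex sets, which also answers the question in \cite[Remark~59]{JKZ}.
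Theorem~\ref{t:higher} is proved in Section~\ref{sec:C2+}.
Two problems that we have not solved are stated in Remarks~\ref{r:open_ball} and~\ref{r:open_Holder}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary tools}

We write $U(x,r)$ for an open ball and $B_X$ for the closed unit ball of $X$.
For a mapping $G$ we put $\om_G(t)=\sup\{\norm{G(x)-G(y)};\ \norm{x-y}\le t\}$.
If $G$ is uniformly continuous on a convex set, then $\om_G$ is finite and $\om_G(t)\to0$ as $t\to0$.
If $U$ is open, bounded, and convex, then $\Cb(U)$ is contained in all the classes $C^{k,+}(U)$ and $C^{1,\al}(U)$.
All probability spaces are finite and carry the uniform measure.
We fix $\vp\in\Cb(\R)$ such that $\vp=0$ on $(-\infty,\frac9{10}]$ and $\vp(1)=1$.

\begin{fact}\label{f:mart}
Let $Z_0,\dotsc,Z_n$ be random vectors with values in $2B_X$ such that $\norm{Z_k-Z_{k-1}}\le\de$ and $\E(Z_k-Z_{k-1}\mid Z_{k-1})=0$ for $k=1,\dotsc,n$.
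Then $\abs{\E F(Z_n)-\E F(Z_0)}\le n\de\,\om_{DF}(\de)$ for every $F\in C^{1,+}(U(0,3))$.
\end{fact}
\begin{proof}
We have $\abs{F(Z_k)-F(Z_{k-1})-DF(Z_{k-1})[Z_k-Z_{k-1}]}\le\de\,\om_{DF}(\de)$, and the linear term has expectation zero.
\end{proof}

\begin{fact}\label{f:slices}
Let $\{h_i\}_{i\in I}\subset X^*$ be bounded, $V\subset X$ open, and $a<b$.
Suppose that $h_i+h_j<2a$ on $V$ whenever $i\ne j$.
Let $\psi\in\Cb(\R)$ vanish on $(-\infty,b]$ and let $c_i\in\R$.
Then $f=\sum_ic_i\,\psi\circ h_i$ coincides with one of its summands on a neighbourhood of each point of $V$.
Hence $f\in C^\infty(V)$ and $\norm{D^kf}\le\sup_i\abs{c_i}\norm{h_i}^k\cdot\sup\abs{\psi^{(k)}}$ on $V$ for $k\ge0$.
\end{fact}
\begin{proof}
Given $x\in V$, we have $h_i(x)<a$ for all $i$ with at most one exception.
Since $\{h_i\}$ is bounded, all these functionals are smaller than $b$ on a common neighbourhood of $x$.
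\end{proof}

The next lemma turns a global obstruction into a local one.

\begin{lemma}\label{l:cone}
Let $\mathcal C$ be one of the classes $C^{k,+}$, $C^{1,\al}$.
Let $Y$ be a closed hyperplane in $X$ through the origin, let $W$ be the open ball of radius $3$ in $Y$ centred at $0$, and let $V\subset W$ be an equivalent ball of $Y$.
Suppose that $h\in\Cb(V)$ cannot be extended to a function in $\mathcal C(W)$.
Then there are an equivalent ball $U$ of $X$, $f\in\Cb(U)$, and $z\in\partial U$ such that $f$ has no $\mathcal C$-smooth extension near $z$.
\end{lemma}
\begin{proof}
Let $\nu$ be the Minkowski functional of $V$ and choose $z\in X\setminus Y$.
Put
\[
U=\{y+tz;\ y\in Y,\ t\in\R,\ \nu(y)+\abs t<1\},\qquad f(y+tz)=e^{-\frac1{1-t}}\,h\Bigl(\frac y{1-t}\Bigr).
\]
On $U$ we have $\nu(y)<1-t<2$.
So $f$ is well defined, and by the chain rule its $m$th derivative is bounded by a constant multiple of $(1-t)^{-2m}e^{-1/(1-t)}$.
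Thus $f\in\Cb(U)$.
Suppose that $F\in\mathcal C(U(z,r))$ agrees with $f$ on $U\cap U(z,r)$.
For a small $\tau>0$ the affine mapping $y\mapsto\tau y+(1-\tau)z$ sends $W$ into $U(z,r)$ and $V$ into $U$.
Then $y\mapsto e^{1/\tau}F(\tau y+(1-\tau)z)$ belongs to $\mathcal C(W)$ and extends $h$, a contradiction.
\end{proof}

\subsection{Super-reflexive spaces and finite representability}

A space $Y$ is \emph{finitely representable} in $X$ if every finite-dimensional subspace of $Y$ embeds into $X$ with distortion arbitrarily close to $1$.
The space $X$ is \emph{super-reflexive} if every Banach space finitely representable in it is reflexive.
We denote by $p_X\in[1,2]$ the supremum of those $p$ for which $X$ has Rademacher type $p$.
Neither super-reflexivity nor $p_X$ changes when we pass to a closed subspace of finite codimension.
We will use four known results.

\begin{theorem}[{\cite[Corollary~57 and Theorem~54]{JKZ}}]\label{t:JKZ}
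Let $X$ be super-reflexive.
Then statements (ii) and (v) of Theorem~\ref{t:main} hold.
\end{theorem}

For (v) one applies \cite[Theorem~54]{JKZ} with $G=0$; the Whitney-type condition required there is vacuous on a uniformly separated set.

\begin{theorem}[\cite{BS1,BS2}]\label{t:ESA}
If $X$ is not super-reflexive, then there is a Banach space finitely representable in $X$ with a basis $\{e_i\}_{i\in\N}$ such that
\begin{equation}\label{e:ESA}
\Bigl\|\sum_{i=1}^mc_ie_{\psi(i)}\Bigr\|\le\Bigl\|\sum_{i=1}^mc_ie_i\Bigr\|
\end{equation}
for all $m\in\N$, all $c_1,\dotsc,c_m\in\R$, and all non-decreasing $\psi\colon\{1,\dotsc,m\}\to\N$.
\end{theorem}

Indeed, some non-reflexive space is finitely representable in $X$, and a space with an equal signs additive basis is finitely representable in each non-reflexive space.
For such a basis, merging two adjacent coefficients into their sum does not increase the norm, and spreading the coefficients preserves it (see \cite[Section~2.1]{OR} for these statements).
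The two operations together give~\eqref{e:ESA}.

\begin{theorem}[\cite{MP}]\label{t:MP}
If $X$ is infinite-dimensional, then $\ell_{p_X}$ is finitely representable in $X$.
\end{theorem}

\begin{theorem}[\cite{FT,P2}]\label{t:compl}
Let $X$ be infinite-dimensional and suppose that $\ell_1$ is not finitely representable in $X$ (e.g., $X$ is super-reflexive).
Then there is $C>0$ such that for each $m\in\N$ there are linear operators $J\colon\ell_2^m\to X$ and $P\colon X\to\ell_2^m$ with $PJ=\mathrm{id}$, $\norm J\le1$, and $\norm P\le C$.
\end{theorem}

\section{Forests, the basic lemma, and a proposition}\label{sec:basic}

Let $\Z_2$ be the two-element field.
The following notion describes $N$ dyadic martingales that can be run simultaneously with small steps, and whose endpoints can be detected by functionals.

\begin{definition}\label{d:forest}
Let $n\in\N$, $\de>0$, and let $\A$ be a set with $N$ elements.
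Let $d_{a,k}\colon\Z_2^n\to X$ be mappings, where $a\in\A$ and $k=1,\dotsc,n$, and put $M_a=\sum_{k=1}^nd_{a,k}$.
We say that these mappings form an \emph{$(n,\de)$-forest of $N$ trees} in $X$ if the following conditions hold.
\begin{enumerate}[(F1)]
\item
$d_{a,k}(s)$ depends only on $s_1,\dotsc,s_k$, and it changes its sign when $s_k$ is changed.
\item
For all points $s^a\in\Z_2^n$, $a\in\A$, and all sets $A_1,\dotsc,A_n\subset\A$, the vectors $z_k=\sum_{a\in A_k}d_{a,k}(s^a)$ satisfy $\norm{z_k}\le\de$ and $\norm{z_1+\dotsb+z_n}\le2$.
\item
For all points $s^a\in\Z_2^n$, $a\in\A$, and each set $A\subset\A$ there is $g\in4B_{X^*}$ such that
\[
g(M_a(s^a))=\tfrac1N\ \text{ and }\ \abs{g\circ M_a}\le\tfrac1N\ \text{ for $a\in A$},\qquad g\circ M_a=0\ \text{ for $a\notin A$.}
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:forest}
Let $n,N\in\N$.
\begin{enumerate}[(i)]
\item If $X$ is not super-reflexive, then $X$ contains an $(n,\frac2n)$-forest of $N$ trees.
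\item If $1\le p<\infty$ and $\ell_p$ is finitely representable in $X$, then $X$ contains an $(n,n^{-1/p})$-forest of $N$ trees.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\A=\{1,\dotsc,N\}$.
It suffices to find a forest, with $\norm g\le2$ in (F3), in a finite-dimensional space $Y$ that is finitely representable in $X$.
We then transfer it by a linear $T\colon Y\to X$ with $\frac12\norm y\le\norm{Ty}\le\norm y$ and extend the functionals by the Hahn--Banach theorem.

(i)
Let $\{e_i\}$ be as in Theorem~\ref{t:ESA}.
Put $u_r=e_{2r-1}-e_{2r}$ and $\lambda=\norm{u_1+\dotsb+u_N}>0$.
By~\eqref{e:ESA}, the norm of $\sum_rc_ru_r$ does not increase if we delete some terms (merge $2r-1$ with $2r$) and shift the remaining ones.
A cyclic permutation of $c_1,\dotsc,c_N$ produces a sum of two such vectors.
Adding up all $N$ cyclic permutations we obtain
\begin{equation}\label{e:cyclic}
\lambda\Bigl|\sum_{r=1}^Nc_r\Bigr|\le2N\Bigl\|\sum_{r=1}^Nc_ru_r\Bigr\|.
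\end{equation}

Relabel the first $N(2^n+1)$ basis vectors as $e_{a,t}$, where $a\in\A$ and $t=0,\dotsc,2^n$, in the lexicographic order.
Let $t(s)\in\{1,\dotsc,2^n\}$ be the position of $s$ in the lexicographic order of $\Z_2^n$, and put $w_a(s)=e_{a,t(s)-1}-e_{a,t(s)}$.
These vectors are linearly independent.
Let $Y$ be their span, and write $y=\sum_{a,s}y(a,s)w_a(s)$ for $y\in Y$.

For $v\in\Z_2^k$, $1\le k\le n$, let $w_a(v)$ be the sum of $w_a(s)$ over all $s$ that begin with $v$.
The sum telescopes, so $w_a(v)=e_{a,i}-e_{a,j}$ for some $i<j$.
Hence for each $A\subset\A$ and any words $v^a$ the vector $\sum_{a\in A}w_a(v^a)$ is the image of $u_1+\dotsb+u_N$ under a non-decreasing mapping of indices.
(For $a\notin A$ send both $2a-1$ and $2a$ to $(a,0)$.)
Thus
\begin{equation}\label{e:upper}
\Bigl\|\sum_{a\in A}w_a(v^a)\Bigr\|\le\lambda.
\end{equation}

Next, let $A\subset\A$ and $s^a\in\Z_2^n$ be given.
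Send the index $(a,t)$ to $2a-1$ if $a\in A$ and $t<t(s^a)$, and to $2a$ otherwise.
This non-decreasing mapping takes $y\in Y$ to $\sum_{a\in A}y(a,s^a)u_a$.
By \eqref{e:ESA} and~\eqref{e:cyclic}, the functional
\[
g(y)=\frac\lambda N\sum_{a\in A}y(a,s^a)
\]
has norm at most $2$ on $Y$.

Now define
\[
d_{a,k}(s)=\frac1{n\lambda}\bigl(w_a(s_1,\dotsc,s_{k-1},s_k)-w_a(s_1,\dotsc,s_{k-1},s_k+1)\bigr).
\]
Condition (F1) is clear, and \eqref{e:upper} gives (F2) with $\de=\frac2n$.
The coordinate $(a',s')$ of $n\lambda d_{a,k}(s)$ lies in $\{-1,0,1\}$.
It equals $0$ if $a'\ne a$, and it equals $1$ if $(a',s')=(a,s)$.
So $g$ satisfies (F3).

(ii)
Let $Y=\ell_p(\A\times\{1,\dotsc,n\})$, with the unit vectors $e_{a,k}$ and the coordinate functionals $e^*_{a,k}$.
Put $d_{a,k}(s)=(-1)^{s_k}(nN)^{-1/p}e_{a,k}$.
Then (F1) and (F2) hold with $\de=n^{-1/p}$.
In (F3) take $g=(nN)^{1/p-1}\sum_{a\in A}\sum_k(-1)^{s^a_k}e^*_{a,k}$, which has norm at most~$1$.
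\end{proof}

We come to the main construction.

\begin{lemma}\label{l:basic}
Suppose that $X$ contains an $(n,\de)$-forest of $N=6^{2^n}$ trees.
Then there are a non-empty finite set $\Theta$, points $x_\theta\in2B_X$, and functionals $g_\theta\in8B_{X^*}$, $\theta\in\Theta$, such that
\begin{equation}\label{e:sep}
g_\theta(x_\theta)=1,\qquad\abs{g_\theta(x_\eta)}\le\tfrac59\quad\text{for $\eta\ne\theta$,}
\end{equation}
and for every $F\in C^{1,+}(U(0,3))$
\begin{equation}\label{e:mean}
\biggl|\frac1{\abs\Theta}\sum_{\theta\in\Theta}F(x_\theta)-F(0)\biggr|\le2n\de\,\om_{DF}(\de).
\end{equation}
\end{lemma}
\begin{proof}
Put $Q=\Z_2^n$, $\Sigma=\{1,2,3,4\}$, and $\Theta=\Sigma^Q$.
There are six functions $\Sigma\to\Z_2$ that attain each value exactly twice; call them \emph{balanced}.
We index the trees by the set $\A$ of all families $a=(a_j)_{j\in Q}$ of balanced functions.
For $a\in\A$, $\theta\in\Theta$, and $q\in Q$ define
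\[
b_a(\theta)=\sum_{j\in Q}a_j(\theta_j)\in\Z_2,\qquad
\sigma_a(\theta)=\sum_{j\in Q}a_j(\theta_j)\,j\in Q,\qquad
s_a(\theta,q)=\sum_{j\in Q}a_j(\theta_j)\,(j+q)\in Q.
\]
(The pair $(b_a(\theta),\sigma_a(\theta))$ is the syndrome of the word $(a_j(\theta_j))_{j\in Q}$ with respect to the extended Hamming code.)
The proof rests on two ways of reading $s_a(\theta,q)$:
\begin{align}
s_a(\theta,q)&=\sigma_a(\theta)+b_a(\theta)q,\label{e:first}\\
s_a(\theta,q)_k&=\sum_{j\in Q,\ j_k\ne q_k}a_j(\theta_j),\qquad k=1,\dotsc,n.\label{e:second}
\end{align}
Put
\[
A_\theta=\{a\in\A;\ b_a(\theta)=0\},\qquad
x_\theta=\sum_{a\in A_\theta}M_a(\sigma_a(\theta)),\qquad
Z(\theta,q)=\sum_{a\in\A}M_a(s_a(\theta,q)).
\]
By (F2), $\norm{x_\theta}\le2$.

\emph{Step 1: separation.}
Let $a\in\A$ be random, so that the $a_j$ are independent random balanced functions, and put $\chi_\theta(a)=(-1)^{b_a(\theta)}$.
A random balanced function vanishes at a given point with probability $\frac12$, and it takes different values at two given distinct points with probability $\frac23$.
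Hence $\E\chi_\theta=0$ and $\E\chi_\theta\chi_\eta=(-\frac13)^m$, where $m$ is the number of those $j$ for which $\theta_j\ne\eta_j$.
Therefore $\abs{A_\theta}=\frac N2$, and for $\eta\ne\theta$
\[
\frac{\abs{A_\theta\cap A_\eta}}N=\E\frac{(1+\chi_\theta)(1+\chi_\eta)}4=\frac{1+(-\frac13)^m}4\le\frac5{18}.
\]
Let $g$ be given by (F3) for $A=A_\theta$ and $s^a=\sigma_a(\theta)$, and put $g_\theta=2g$.
Then $g_\theta(x_\theta)=\frac2N\abs{A_\theta}=1$ and $\abs{g_\theta(x_\eta)}\le\frac2N\abs{A_\theta\cap A_\eta}\le\frac59$.
This is~\eqref{e:sep}.

\emph{Step 2: a martingale from $x_\theta$ to $Z$.}
Fix $\theta$ and let $q\in Q$ be random.
By~\eqref{e:first}, $s_a(\theta,q)$ equals $\sigma_a(\theta)$ for $a\in A_\theta$, and it equals $\sigma_a(\theta)+q$ for $a\notin A_\theta$.
So the random vectors
\[
Y_k=x_\theta+\sum_{l=1}^k\sum_{a\notin A_\theta}d_{a,l}(\sigma_a(\theta)+q),\qquad k=0,\dotsc,n,
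\]
satisfy $Y_0=x_\theta$ and $Y_n=Z(\theta,q)$.
Condition (F2), used with $s^a=s_a(\theta,q)$, gives $\norm{Y_k}\le2$ and $\norm{Y_k-Y_{k-1}}\le\de$.
By (F1), changing $q_k$ leaves $Y_{k-1}$ unchanged and changes the sign of $Y_k-Y_{k-1}$.
So Fact~\ref{f:mart} applies, and
\begin{equation}\label{e:mart1}
\abs{\E_qF(Z(\theta,q))-F(x_\theta)}\le n\de\,\om_{DF}(\de)\qquad\text{for each $\theta\in\Theta$.}
\end{equation}

\emph{Step 3: a martingale from $0$ to $Z$.}
Now fix $q$ and let $\theta\in\Theta$ be random.
The random vectors
\[
Z_k=\sum_{l=1}^k\sum_{a\in\A}d_{a,l}(s_a(\theta,q)),\qquad k=0,\dotsc,n,
\]
satisfy $Z_0=0$ and $Z_n=Z(\theta,q)$.
By (F2), $\norm{Z_k}\le2$ and $\norm{Z_k-Z_{k-1}}\le\de$.

Fix $k\ge1$ and let $j\in Q$ be the point that differs from $q$ exactly in the $k$th coordinate.
Let $\theta_j$ run through $\Sigma$, with all the other coordinates of $\theta$ fixed.
By~\eqref{e:second}, for every $a\in\A$ the first $k-1$ coordinates of $s_a(\theta,q)$ do not change, while the $k$th one is $a_j(\theta_j)$ plus a constant.
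Since $a_j$ is balanced, (F1) shows that the average of $d_{a,k}(s_a(\theta,q))$ over $\theta_j$ is zero.
It also shows that $Z_{k-1}$ does not depend on $\theta_j$.
Hence $\E(Z_k-Z_{k-1}\mid Z_{k-1})=0$, and Fact~\ref{f:mart} gives
\begin{equation}\label{e:mart2}
\abs{\E_\theta F(Z(\theta,q))-F(0)}\le n\de\,\om_{DF}(\de)\qquad\text{for each $q\in Q$.}
\end{equation}

Averaging \eqref{e:mart1} over $\theta$ and \eqref{e:mart2} over $q$ we obtain~\eqref{e:mean}.
\end{proof}

We now place these configurations, for all $n$, into one convex body.

\begin{proposition}\label{p:basic}
Let $X$ be a Banach space and let $\de_n>0$, $n\in\N$.
Suppose that each closed subspace of $X$ of finite codimension contains an $(n,\de_n)$-forest of $N$ trees for all $n,N\in\N$.
Then there are pairwise disjoint non-empty finite sets $I_n$, and $x_i\in2B_X$, $g_i\in24B_{X^*}$ for $i\in I=\bigcup_nI_n$, with the following properties:
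\begin{enumerate}[(a)]
\item
$g_i(x_i)=1$ and $\abs{g_i(x_j)}\le\frac59$ for $j\ne i$.
Moreover, $g_i(x_j)=0$ if $i$ and $j$ lie in different sets $I_n$.
\item
For every $F\in C^{1,+}(U(0,3))$ and $n\in\N$,
\[
\biggl|\frac1{\abs{I_n}}\sum_{i\in I_n}F(x_i)-F(0)\biggr|\le2n\de_n\,\om_{DF}(\de_n).
\]
\item
There are an equivalent ball $U\subset U(0,3)$ containing all the points $x_i$, and a function $f\in\Cb(U)$, such that $f(0)=0$ and $f(x_i)=1$ for all $i\in I$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct the sets $I_n$ by induction.
Let $E$ be the span of the finitely many points chosen before the $n$th step.
Choose a finite set $\Phi\subset B_{X^*}$ such that each $e\in E$ satisfies $\norm e\le2\abs{\phi(e)}$ for some $\phi\in\Phi$.
Let $Y$ be the intersection of the kernels of the members of $\Phi$ and of the functionals $g_i$ chosen so far.
For $e\in E$ and $y\in Y$ we have $\norm e\le2\norm{e+y}$, and so $\norm y\le3\norm{e+y}$.

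Apply Lemma~\ref{l:basic} in $Y$ and let $I_n$ be a new copy of $\Theta$.
Extend each of the new functionals to $E\oplus Y$ so that it vanishes on $E$; its norm is then at most $24$.
Finally extend it to $X$ by the Hahn--Banach theorem.
This gives (a) and (b).

To prove (c), let $U$ be the open unit ball of the equivalent norm
\[
\nu(x)=\max\Bigl\{\tfrac13\norm x,\ \tfrac35\sup_{i\ne j}\bigl(\abs{g_i(x)}+\abs{g_j(x)}\bigr)\Bigr\}.
\]
By (a), $\nu(x_i)\le\frac35\cdot\frac{14}9<1$.
Fact~\ref{f:slices} with $a=\frac56$ and $b=\frac9{10}$ shows that $f=\sum_{i\in I}\vp\circ g_i$ belongs to $\Cb(U)$.
Clearly $f(0)=0$, and $f(x_i)=1$ by (a).
\end{proof}

\section{\texorpdfstring{The $C^{1,+}$ case}{The C1+ case}}\label{sec:C1+}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:JKZ}, (i) implies (ii) and (v).
Clearly (ii) implies (iii) and (iv).
It remains to show that (iii), (iv), and (v) all fail if $X$ is not super-reflexive.

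In this case Lemma~\ref{l:forest}(i) allows us to use Proposition~\ref{p:basic} with $\de_n=\frac2n$.
Since $2n\de_n\om_{DF}(\de_n)=4\om_{DF}(\frac2n)\to0$, we obtain
\begin{equation}\label{e:limit}
\lim_{n\to\infty}\frac1{\abs{I_n}}\sum_{i\in I_n}F(x_i)=F(0)\qquad\text{for every $F\in C^{1,+}(U(0,3))$.}
\end{equation}
Let $U$ and $f$ be as in Proposition~\ref{p:basic}(c).
By~\eqref{e:limit}, $\sup_U\abs{F-f}\ge\frac12$ for every $F\in C^{1,+}(U(0,3))$, and so (iv) fails.
By Proposition~\ref{p:basic}(a), distinct points of the bounded set $\{0\}\cup\{x_i;\ i\in I\}$ are at distance at least $\frac49\cdot\frac1{24}$.
By~\eqref{e:limit}, the restriction of $f$ to this set has no extension in $C^{1,+}(X)$, and so (v) fails.
Finally, a closed hyperplane of $X$ is not super-reflexive either.
Applying the above to this hyperplane and using Lemma~\ref{l:cone}, we see that (iii) fails.
\end{proof}

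The proof of Theorem~\ref{t:ball} combines successive approximation with pointwise truncation in $C_0(L)$.
The latter is a known substitute for bump functions, see e.g.~\cite{BR}.

\begin{proof}[Proof of Theorem~\ref{t:ball}]
For a differentiable function $h$ on an open set $V$ write $\abs h_V=\sup_V\abs h+\sup_V\norm{Dh}$.
Since $U$ is bounded and convex, $\abs h_U$ is finite for $h\in C^{1,+}(U)$.
We claim that for each $h\in C^{1,+}(U)$ and $\ve>0$ there is $H\in C^{1,+}(X)$ with $\abs H_X\le\abs h_U$ and $\abs{h-H}_U\le\ve$.

Given $0<\lambda<1$, choose $\rho\in\Cb(\R)$ such that $\rho(t)=\lambda t$ for $\abs t\le1$, $0\le\rho'\le1$, and $\sup\abs\rho<1$.
The formula $R(x)=\rho\circ x$ defines a mapping $R\colon X\to U$.
It is Fréchet differentiable and $DR(x)[y]=(\rho'\circ x)\,y$.
So $\norm{DR(x)}\le1$ and $DR$ is Lipschitz.
It follows that $H=h\circ R$ belongs to $C^{1,+}(X)$ and $\abs H_X\le\abs h_U$.
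For $x\in U$ we have $H(x)=h(\lambda x)$.
As $h$ and $Dh$ are bounded and uniformly continuous, $\abs{h-H}_U\le\ve$ if $\lambda$ is close to $1$.
This proves the claim.

Put $f_0=f$.
Using the claim, choose inductively $F_n\in C^{1,+}(X)$ such that $\abs{F_n}_X\le\abs{f_n}_U$ and the function $f_{n+1}=f_n-F_n$ on $U$ satisfies $\abs{f_{n+1}}_U\le2^{-n}$.
The series $F=\sum_{n\ge0}F_n$ and the series of derivatives converge uniformly on $X$.
Hence $F\in C^{1,+}(X)$, $\abs F_X<+\infty$, and $F=f$ on $U$.
\end{proof}

We equip the set of equivalent norms on $X$ with the topology of uniform convergence on bounded sets.

\begin{corollary}\label{c:generic}
If $X$ is not super-reflexive, then there is a dense open set of equivalent norms on $X$ such that the open unit ball $U$ of each of them carries a function $f\in\Cb(U)$ with no extension in $C^{1,+}(X)$.
\end{corollary}
\begin{proof}
Let $\norm\cdot$ be any equivalent norm and let $0<\ve<1$.
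Choose $e\in X$ and $e^*\in X^*$ with $\norm e=\norm{e^*}=e^*(e)=1$.
Take $x_i$ and $g_i$ from Proposition~\ref{p:basic}, applied in $Y=\ker e^*$ with $\de_n=\frac2n$.
Extend $g_i$ to $X$ by $g_i(e)=0$, so that $\norm{g_i}\le48$.
Put
\[
y_i=(1+\ve)e+\ve x_i,\qquad K=\overline{\conv}\bigl(B_X\cup\{\pm y_i;\ i\in I\}\bigr),\qquad h_i=e^*+\tfrac\ve{48}g_i,\qquad\eta=\tfrac{\ve^2}{48}.
\]
Then $B_X\subset K\subset(1+3\ve)B_X$.
By Proposition~\ref{p:basic}(b) for linear $F$, the average of the points $x_i$, $i\in I_1$, is zero, and so $(1+\ve)e\in K$.
Further, $\norm{h_i}\le1+\ve$ and $h_i(y_l)=1+\ve+\eta g_i(x_l)$.
Hence $h_i+h_j\le2(1+\ve+\frac79\eta)$ on $K$ for $i\ne j$.

Put $b=1+\ve+\frac89\eta$ and choose $\tau>0$ so small that
\[
(1+\tau)(1+\ve+\tfrac79\eta)<b<(1-\tau)(1+\ve+\eta).
\]
Choose $\psi\in\Cb(\R)$ that vanishes on $(-\infty,b]$ and equals $1$ at $(1-\tau)(1+\ve+\eta)$.
Let $U$ be any equivalent ball with $(1-\tau)K\subset U\subset(1+\tau)K$.
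By Fact~\ref{f:slices}, $f=\sum_i\psi\circ h_i$ belongs to $\Cb(U)$.
Suppose that $F\in C^{1,+}(X)$ extends $f$.
Then the function $y\mapsto F\bigl((1-\tau)((1+\ve)e+\ve y)\bigr)$ belongs to $C^{1,+}(Y)$, vanishes at $0$, and equals $1$ at each $x_i$.
This contradicts~\eqref{e:limit}.
So the extension fails for all norms in a neighbourhood of the Minkowski functional of $K$, and this functional tends to $\norm\cdot$ as $\ve\to0$.
\end{proof}

\begin{remark}\label{r:open_ball}
The proof of Theorem~\ref{t:ball} does not preserve the modulus of continuity of the derivative.
We do not know whether every $C^{1,1}$-smooth function on the unit ball of $c_0$ has a $C^{1,1}$-smooth extension to $c_0$.
\end{remark}

\section{\texorpdfstring{The $C^{1,\al}$ case and unbounded sets}{The C1alpha case and unbounded sets}}\label{sec:Holder}

Proposition~\ref{p:basic} also gives information about super-reflexive spaces.

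\begin{theorem}\label{t:Holder}
Let $X$ be an infinite-dimensional Banach space and let $0<\al\le1$.
\begin{enumerate}[(i)]
\item
If $p_X<1+\al$, then there are an equivalent ball $U$, $f\in\Cb(U)$, and $z\in\partial U$ such that $f$ has no $C^{1,\al}$-smooth extension near~$z$.
\item
If $p_X<2$, then there are an open convex set $U\subset X$ and $f\in C^{1,1}(U)$ that cannot be extended to a function in $C^{1,+}(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $p=p_X$.
By Theorem~\ref{t:MP} and Lemma~\ref{l:forest}(ii), Proposition~\ref{p:basic} can be applied with $\de_n=n^{-1/p}$ both in $X$ and in a closed hyperplane of~$X$.

(i)
Apply it in the hyperplane.
Suppose that the function from (c) has a $C^{1,\al}$-smooth extension to the ball of radius $3$.
Then (b) gives a constant $C$ such that $1\le Cn^{1-(1+\al)/p}$ for all $n$, which is impossible.
Now use Lemma~\ref{l:cone}.

(ii)
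Apply it in $X$.
Put $r_i=n^{1/p}$ for $i\in I_n$, and $h_i=g_i/r_i$.
The set
\[
U=\Bigl\{x\in X;\ \sup_{i\ne j}\bigl(\abs{h_i(x)}+\abs{h_j(x)}\bigr)<\tfrac53\Bigr\}
\]
is open and convex, and by (a) it contains all the points $r_ix_i$.
By Fact~\ref{f:slices}, the function $f=\sum_ir_i^2\,\vp\circ h_i$ has a bounded second derivative on $U$.
So $f\in C^{1,1}(U)$.
Moreover, $f(0)=0$ and $f(r_ix_i)=r_i^2$.

Suppose that $F\in C^{1,+}(X)$ extends $f$.
The function $F_n(x)=F(x/\de_n)$ satisfies $\om_{DF_n}(\de_n)=\om_{DF}(1)/\de_n$.
Applying (b) to $F_n$ we get $n^{2/p}\le2n\,\om_{DF}(1)$ for all $n$, which is impossible.
\end{proof}

Part (ii), applied to $\ell_p$ with $1<p<2$, shows that the boundedness of the domain in Theorem~\ref{t:main}(ii) cannot be dropped.
This is a negative answer to the question in \cite[Remark~59]{JKZ}, even for convex sets.

\begin{remark}\label{r:open_Holder}
By \cite[Corollary~48]{JKZ}, $C^{1,\al}$-smooth functions extend from open convex sets whenever $X$ has an equivalent norm with modulus of smoothness of power type $1+\al$.
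Together with Theorem~\ref{t:Holder}(i), this shows that an infinite-dimensional space $L_p(\mu)$, $1\le p<\infty$, has this extension property if and only if $p\ge1+\al$.
For a general space we have proved only that super-reflexivity and $p_X\ge1+\al$ are necessary.
We do not know whether the existence of such a norm is necessary.
\end{remark}

\section{\texorpdfstring{The $C^{2,+}$ case}{The C2+ case}}\label{sec:C2+}

In the super-reflexive case we use the fact that a $C^{2,+}$-smooth function on a Hilbert space can hardly distinguish between vectors that have many small coordinates and equal norms.
This phenomenon goes back to Wells~\cite{We} and to A.~S.~Nemirovskii and S.~M.~Semenov~\cite{NS}.
We exploit it through Lindeberg's replacement argument.

\begin{proof}[Proof of Theorem~\ref{t:higher}]
A $C^3$-smooth function is locally $C^{2,+}$-smooth, and a $C^2$-smooth function is locally $C^{1,+}$-smooth.
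So the last statement follows from the first one, and for non-super-reflexive spaces the first one follows from Theorem~\ref{t:main}.
By Lemma~\ref{l:cone} it remains to prove the following.
If $X$ is infinite-dimensional and super-reflexive, then there are an equivalent ball $U\subset U(0,3)$ and $f\in\Cb(U)$ with no extension in $C^{2,+}(U(0,3))$.

\emph{Step 1: Euclidean subspaces.}
Let $H_n=(\R^2)^n$ with the Euclidean norm, and let $C$ be as in Theorem~\ref{t:compl}.
We find operators $J_n\colon H_n\to X$ and $P_n\colon X\to H_n$ such that
\[
\norm{J_n}\le1,\qquad\norm{P_n}\le C,\qquad P_nJ_n=\mathrm{id},\qquad P_lJ_n=0\quad\text{for $l\ne n$.}
\]
Suppose that they are defined for all indices $l<n$.
Take $J$ and $P$ from Theorem~\ref{t:compl} for a large $m$.
Identify $H_n$ with a $2n$-dimensional subspace of $\ell_2^m$ that lies in the kernels of all $P_lJ$ and is orthogonal to the ranges of all $PJ_l$, $l<n$.
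Let $J_n$ be the restriction of $J$ to $H_n$, and let $P_n$ be $P$ followed by the orthogonal projection onto $H_n$.

\emph{Step 2: the body and the function.}
Let $S=\{(\pm1,0),(0,\pm1)\}$ and $T=\{2^{-1/2}(\pm1,\pm1)\}$.
The sets $S_n=n^{-1/2}S^n$ and $T_n=n^{-1/2}T^n$ lie in the unit sphere of $H_n$.
For $y\in H_n$ put
\[
\sigma_n(y)=\max_{u\in S_n}\langle y,u\rangle,\qquad\tau_n(y)=\max_{u\in T_n}\langle y,u\rangle.
\]
Then $(\sigma_n,\tau_n)$ equals $(1,2^{-1/2})$ on $S_n$ and $(2^{-1/2},1)$ on $T_n$.
Let $\nu_n$ be the Minkowski functional of $K_n=\conv(S_n\cup T_n\cup\frac12B_{H_n})$.
It is a norm and $\norm y\le\nu_n(y)\le2\norm y$.
For $y\in K_n$ we have, by convexity,
\[
\sigma_n(y)+\tau_n(y)\le1+2^{-1/2}<\tfrac{12}7,\qquad
\norm y^2\le\max_{u\in K_n}\langle y,u\rangle\le\max\{\sigma_n(y),\tau_n(y),\tfrac12\}.
\]
By homogeneity it follows that
\begin{equation}\label{e:wall}
\norm y^2\le\tfrac67\,\nu_n(y)^2\qquad\text{whenever $\sigma_n(y)=\tau_n(y)$.}
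\end{equation}

Define an equivalent ball by
\[
U=\Bigl\{x\in X;\ \max\bigl\{\norm x,\ \sup_{l\ne n}\bigl(\nu_l(P_lx)+\nu_n(P_nx)\bigr)\bigr\}<1.01\Bigr\}.
\]
It contains $J_n(S_n\cup T_n)$ for every $n$.
For $x\in U$ put $f_n(x)=\vp(\norm{P_nx}^2)$ if $\sigma_n(P_nx)>\tau_n(P_nx)$, and $f_n(x)=0$ otherwise.
Let $f=\sum_nf_n$.

If $x\in U$ and $\sigma_n(P_nx)=\tau_n(P_nx)$, then $\norm{P_nx}^2<\frac9{10}$ by~\eqref{e:wall}, and so $f_n$ vanishes near $x$.
Therefore near each point of $U$ the function $f_n$ coincides with $0$ or with $\vp(\norm{P_n\,\cdot\,}^2)$.
Further, for $x\in U$ the inequality $\norm{P_nx}\ge\frac35$ holds for at most one $n$.
Since $\norm{P_n}\le C$, all the remaining functions $f_n$ vanish on a common neighbourhood of $x$.
Hence $f\in\Cb(U)$.
Clearly $f=1$ on $J_n(S_n)$ and $f=0$ on $J_n(T_n)$.

\emph{Step 3: there is no extension.}
Suppose that $F\in C^{2,+}(U(0,3))$ extends $f$.
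Let $\xi_1,\dotsc,\xi_n\in S$ and $\eta_1,\dotsc,\eta_n\in T$ be independent and uniformly distributed.
Each of them has mean zero and covariance matrix $\frac12\mathrm{id}$.
Put
\[
W_k=n^{-1/2}J_n(\xi_1,\dotsc,\xi_k,\eta_{k+1},\dotsc,\eta_n)\in B_X,\qquad k=0,\dotsc,n.
\]
For $k\ge1$ let $W_k'\in B_X$ be defined in the same way, with $0$ in place of $\xi_k$.
The increments $W_k-W_k'$ and $W_{k-1}-W_k'$ have norm at most $n^{-1/2}$ and are independent of $W_k'$.
Their first and second moments coincide.
So the Taylor formula of order two at $W_k'$ gives
\[
\abs{\E F(W_k)-\E F(W_{k-1})}\le\tfrac1n\,\om_{D^2F}(n^{-1/2}).
\]
Summing over $k$ we get $1=\E F(W_n)-\E F(W_0)\le\om_{D^2F}(n^{-1/2})$ for every $n$.
This contradicts the uniform continuity of $D^2F$.
\end{proof}

Since a $C^{k,+}$-smooth function with $k\ge2$ is locally $C^{2,+}$-smooth, Theorem~\ref{t:higher} and Whitney's theorem give the second half of the classification stated in the introduction.

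\begin{corollary}
Let $k\ge2$ and let $X$ be a Banach space.
Every $C^{k,+}$-smooth function on every open bounded convex subset of $X$ can be extended to a function in $C^{k,+}(X)$ if and only if $X$ is finite-dimensional.
\end{corollary}

\end{document}
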